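\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Entropic Separation of Classical, Quantum, and No-Signalling Causal Models With Applications to Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the random variable substitution lemma to show that entropy vectors can distinguish quantum from classical causes without post-selection, which answers a question of Weilenmann and Colbeck. Specifically, for a causal structure with eleven observed nodes and one latent node, we derive a linear entropy inequality that holds for all classical models over all finite alphabets, and we show that measurements on a four-qubit Greenberger--Horne--Zeilinger (GHZ) state violate it by one bit. A second structure separates the quantum entropy region from the no-signalling one. Moreover, we prove that shared entanglement strictly enlarges the capacity region of a multiple-unicast network of noiseless classical links.
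\end{abstract}

\begin{IEEEkeywords}
Bell inequality, causal structure, entanglement, entropy vector, functional representation, network coding.
\end{IEEEkeywords}

\section{Introduction}

A causal structure is a directed acyclic graph in which some nodes are observed and the others are latent. The distributions it can produce depend on whether the latent nodes are random variables, quantum states, or general no-signalling resources \cite{HLP}. These sets of distributions are hard to describe even in the classical case \cite{Khanna,AWS}. The entropy vector method replaces a distribution by the list of the entropies of all subsets of its variables, and thereby obtains constraints that are linear and do not depend on the alphabets. It was developed for classical models by Fritz and Chaves \cite{FC} and by Chaves, Luft, and Gross \cite{CLG}, and for quantum models by Chaves, Majenz, and Gross \cite{CMG}.

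Braunstein and Caves \cite{BC} found an entropy inequality that has a quantum violation, and information causality \cite{IC} supplies one that holds in quantum theory and has a no-signalling violation. Both rely on \emph{post-selection}: they involve entropies conditioned on particular values of the settings, and these are not components of the entropy vector. Weilenmann and Colbeck \cite{WC16} proved that without post-selection the classical and quantum entropy regions coincide for the Bell structure and for all line-like structures. They left open whether the two regions differ for \emph{any} causal structure \cite{WC17,WC18}. Non-Shannon inequalities \cite{WC18} and Tsallis entropies \cite{VC19} were subsequently tried without producing a separation, and the method was extended to general probabilistic theories in \cite{WC20}. We shall show that the regions do differ, and that the quantum region can in turn differ from the no-signalling one.

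A related operational question is whether entanglement helps to deliver classical messages over classical links. It does not increase the capacity of a point-to-point classical channel \cite{BSST}. It can reduce the communication needed to compute a function \cite{BCD}, and it can enlarge the capacity regions of interference and multiple-access channels \cite{QS,LALS}. Assisted communication over the butterfly and related networks was studied in \cite{LOW}. We know of no earlier example of a capacity gain in the basic setting of network coding, where the links are noiseless and point-to-point and the terminals demand independent messages. Our inequality yields one.

All three results rest on the following lemma of Wang, Chen, Zhao, Cuff, and Permuter.

\begin{lemma}[\cite{WCZCP}]\label{le:sub}
For any random variables $U,V,W$ with finite alphabets, one can construct a random variable $Z$ with a finite alphabet and a function $f$ such that
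\begin{enumerate}
\item $Z$ and $V$ are independent;
\item $W=f(V,Z)$;
\item $Z$ and $U$ are conditionally independent given $(V,W)$.
\end{enumerate}
\end{lemma}

In \cite{WCZCP} the variable $Z$ is merged into another auxiliary random variable in order to remove a layer from a multiple description code. Here it is merged into the latent cause. Given the enlarged cause, whoever learns the setting of a party can also compute the outcome of that party. A quantum cause does not allow this step, and we arrange three additional observed nodes so that its failure shows in the entropies.

Several other ingredients are borrowed. The quantum correlations are those of the GHZ--Mermin test \cite{GHZ,Mermin}, written modulo four as in \cite{BCD}. Braverman, Khot, and Minzer \cite{BKM} applied additive combinatorics over $\mathbb{Z}_4$ to parallel repetition of this test. Lemma \ref{le:det} is modelled on the entropic sumset inequalities of Ruzsa \cite{Ruzsa} and Tao \cite{Tao}. The conflict between even and odd characteristic that underlies it was exploited in network coding by Dougherty, Freiling, and Zeger \cite{DFZ}, and the use of extra messages to enforce entropy constraints in a network follows Chan and Grant \cite{CG}. The second separation combines the proof of information causality \cite{IC} with an Ingleton-type argument of Makarychev, Makarychev, Romashchenko, and Vereshchagin \cite{MMRV} and a biased version of an example of Mat\'u\v{s} and Studen\'y \cite{MS}.

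Section \ref{sec:quantum} separates the classical and quantum entropy regions. Section \ref{sec:ns} separates the quantum and no-signalling regions. Network coding is treated in Section \ref{sec:network}, and Section \ref{sec:conclusion} lists what remains open. Logarithms are to base two, and $H_b(\cdot)$ is the binary entropy function.

\section{Applications to Quantum Causal Models}\label{sec:quantum}

We begin with the definitions. In all our structures the latent nodes have no parents. The observed nodes take values in finite alphabets of arbitrary size, and $\mathrm{pa}(v)$ is the set of \emph{observed} parents of $v$.

\begin{definition}
Let $p$ be a distribution of the observed nodes of a causal structure $\mathcal{G}$.
\begin{enumerate}
\item It is \emph{classical} if it is the marginal of a Bayesian network on $\mathcal{G}$. The latent alphabets can be taken to be finite \cite{RGW}.
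\item It is \emph{quantum} if
\begin{align*}
p(x)=\mathrm{Tr}\Big[\Big(\bigotimes_{\Lambda}\rho_\Lambda\Big)\Big(\bigotimes_v F^{v}_{x_v|x_{\mathrm{pa}(v)}}\Big)\Big].
\end{align*}
Here each latent node $\Lambda$ holds a finite-dimensional state $\rho_\Lambda$ with one tensor factor for each of its children. For each value of $x_{\mathrm{pa}(v)}$, the operators $F^v_{x_v|x_{\mathrm{pa}(v)}}$ form a measurement on the factors received by $v$.
\end{enumerate}
The \emph{entropy vector} of $p$ lists the joint entropies of all nonempty sets of observed nodes. The regions $\Gamma_{\mathrm{C}}(\mathcal{G})$ and $\Gamma_{\mathrm{Q}}(\mathcal{G})$ are the closures of the sets of entropy vectors of classical and of quantum distributions, respectively.
\end{definition}

Every classical distribution is quantum, so $\Gamma_{\mathrm{C}}(\mathcal{G})\subseteq\Gamma_{\mathrm{Q}}(\mathcal{G})$. The question is whether the inclusion is ever strict.

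Let $\mathcal{G}_1$ be the structure with one latent node $\Lambda$ and the following observed nodes.
\begin{center}
\begin{tabular}{c|c}
\hline\hline
node & parents\\
\hline
$X_1,\ X_2,\ X_3$ & none\\
$X_4$ & $X_1,X_2,X_3$\\
$U_i$ \ ($i=1,2,3,4$) & $X_i,\Lambda$\\
$P$ & $U_1,U_2$\\
$Q$ & $U_1,U_3$\\
$D$ & $P,Q$\\
\hline
\end{tabular}
\end{center}
This is a four-party Bell experiment with settings $X_i$ and outcomes $U_i$, followed by three nodes that process the outcomes. We first treat the case in which these nodes are deterministic functions of the settings.

\begin{lemma}\label{le:det}
Let $X_1,X_2,X_3$ be independent, and let $X_4$ be jointly distributed with them. If $P$ is a function of $(X_1,X_2)$, $Q$ is a function of $(X_1,X_3)$, and $D$ is a function of $(P,Q)$, then
\begin{align}
I(X_1,X_2,X_3;D|X_4)&\leq I(X_2;X_4|X_3)+I(X_1,X_3;X_4|X_2)\nonumber\\
&\quad+H(P|X_3,X_4)+H(Q|X_2,X_4)+H(D|X_2,X_3).\label{eq:det}
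\end{align}
\end{lemma}
\begin{IEEEproof}
The left side is at most $H(D)$. Since $D$ is a function of $(P,Q)$,
\begin{align*}
H(D)&\leq H(D|X_2,X_3)+I(P,Q;X_2,X_3)\\
&\leq H(D|X_2,X_3)+I(P;X_2,X_3)+H(Q).
\end{align*}
Since $P$ is independent of $X_3$,
\begin{align*}
I(P;X_2,X_3)=I(P;X_2|X_3)\leq I(P,X_4;X_2|X_3)\leq I(X_2;X_4|X_3)+H(P|X_3,X_4).
\end{align*}
Since $Q$ is a function of $(X_1,X_3)$, and hence independent of $X_2$,
\begin{align*}
H(Q)=H(Q|X_2,X_4)+I(Q;X_4|X_2)\leq H(Q|X_2,X_4)+I(X_1,X_3;X_4|X_2).
\end{align*}
Combining the three bounds gives (\ref{eq:det}).
\end{IEEEproof}

Substitution turns this into an inequality for arbitrary classical models.

\begin{theorem}\label{th:classical}
Every classical distribution of $\mathcal{G}_1$ satisfies
\begin{align}
&I(X_1;D,U_4|X_4)+I(X_2,X_3;D,U_1,U_4|X_1,X_4)\nonumber\\
&\leq I(X_2;X_4|X_3)+I(X_1,X_3;X_4|X_2)+H(P|U_3,U_4)+H(Q|U_2,U_4)+H(D|U_2,U_3).\label{eq:bell}
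\end{align}
\end{theorem}
\begin{IEEEproof}
Apply Lemma \ref{le:sub} to each of the seven nodes $U_1,\ldots,U_4,P,Q,D$, taking $W$ to be the node and $V$ to be the list of all its parents. This gives functions $f_j$ and random variables $Z_j$, $j=1,\ldots,7$. For every parent value $v$ of positive probability, $f_j(v,Z_j)$ has the conditional law of the $j$th node given $v$. Take $Z_1,\ldots,Z_7$ independent of one another and of $(X_1,\ldots,X_4,\Lambda)$. Generating the seven nodes in the listed order by means of the $f_j$ reproduces the given distribution.

Now merge the new variables into the latent cause by setting $K=(\Lambda,Z_1,\ldots,Z_7)$. Then $K$ is independent of $(X_1,\ldots,X_4)$, and $U_i$ is a function of $(X_i,K)$. For every value $k$, the conditional distribution given $K=k$ satisfies the hypotheses of Lemma \ref{le:det}. Hence (\ref{eq:det}) holds with every term conditioned on $K$. It remains to remove $K$.

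The first two terms on the right of (\ref{eq:det}) involve only the settings, so conditioning on $K$ does not change them. Since $(X_i,K)$ determines $U_i$, the other three terms satisfy
\begin{align*}
H(P|X_3,X_4,K)&\leq H(P|U_3,U_4),\\
H(Q|X_2,X_4,K)&\leq H(Q|U_2,U_4),\\
H(D|X_2,X_3,K)&\leq H(D|U_2,U_3).
\end{align*}
For the same reason,
\begin{align*}
I(X_1,X_2,X_3;D|X_4,K)
&=H(X_1|X_4)-H(X_1|D,X_4,K)\\
&\quad+H(X_2,X_3|X_1,X_4)-H(X_2,X_3|D,X_1,X_4,K)\\
&\geq H(X_1|X_4)-H(X_1|D,U_4,X_4)\\
&\quad+H(X_2,X_3|X_1,X_4)-H(X_2,X_3|D,U_1,U_4,X_1,X_4).
\end{align*}
The last expression is the left side of (\ref{eq:bell}).
\end{IEEEproof}

We next construct a quantum distribution that violates (\ref{eq:bell}). Let $X_1,X_2,X_3$ be independent fair bits, and let $X_4=X_1\oplus X_2\oplus X_3$. For $\nu\in[0,1]$, let $\Lambda$ be the four-qubit state
\begin{align*}
\nu\,|\psi\rangle\langle\psi|+(1-\nu)\frac{\mathbb{I}}{16},\qquad |\psi\rangle=\frac{|0000\rangle+|1111\rangle}{\sqrt2}.
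\end{align*}
For $u\in\mathbb{Z}_4$, put $|e_u\rangle=(|0\rangle+\mathrm{i}^u|1\rangle)/\sqrt2$. Given the setting $x\in\{0,1\}$, party $i$ measures its qubit in the orthonormal basis $\{|e_x\rangle,|e_{x+2}\rangle\}$ and reports the index of the outcome as $U_i$. Thus $U_i\in\mathbb{Z}_4$ and $U_i\equiv X_i \pmod 2$. The last three nodes compute, in $\mathbb{Z}_4$,
\begin{align}
P=U_1+U_2,\qquad Q=U_1+U_3,\qquad D=P-Q=U_2-U_3.\label{eq:PQD}
\end{align}

\begin{theorem}\label{th:violation}
For this distribution, the left side of (\ref{eq:bell}) minus the right side equals $1-3H_b\big(\frac{1-\nu}{2}\big)$. At $\nu=1$ the two sides are $2$ and $1$. In particular, $\Gamma_{\mathrm{C}}(\mathcal{G}_1)\subsetneq\Gamma_{\mathrm{Q}}(\mathcal{G}_1)$.
\end{theorem}
\begin{IEEEproof}
The settings have even sum, so every possible outcome has $s=u_1+u_2+u_3+u_4\in\{0,2\}$ in $\mathbb{Z}_4$. In the state $|\psi\rangle$, the probability of the outcome given the settings is
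\begin{align*}
|\langle e_{u_1}e_{u_2}e_{u_3}e_{u_4}|\psi\rangle|^2=\frac{|1+\mathrm{i}^{-s}|^2}{32},
\end{align*}
which is $1/8$ if $s=0$ and $0$ if $s=2$. In the maximally mixed state, all sixteen outcomes are equally likely. Therefore
\begin{align}
U_1+U_2+U_3+U_4=2F,\label{eq:sum}
\end{align}
where $F$ is a bit with $\mathbb{P}(F=1)=(1-\nu)/2$. Moreover, any three of the $U_i$ are uniform on $\mathbb{Z}_4^3$ and independent of $F$. Write $\eta=H(F)$.

Consider the left side of (\ref{eq:bell}). Modulo two we have $D+U_4\equiv X_2+X_3+X_4\equiv X_1$, so
\begin{align*}
I(X_1;D,U_4|X_4)=H(X_1|X_4)=1.
\end{align*}
By (\ref{eq:PQD}) and (\ref{eq:sum}),
\begin{align}
D-U_1-U_4=2U_2-2F=2(X_2\oplus F).\label{eq:double}
\end{align}
Hence $(D,U_1,U_4)$ and $(X_2\oplus F,U_1,U_4)$ determine each other. Given $(X_1,X_4)$, the bit $X_2$ is uniform and determines $X_3$. It follows that
\begin{align*}
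I(X_2,X_3;D,U_1,U_4|X_1,X_4)=1-H(X_2|X_2\oplus F,U_1,U_4)=1-\eta.
\end{align*}

On the right side, $I(X_2;X_4|X_3)=0$, $I(X_1,X_3;X_4|X_2)=1$, and $H(D|U_2,U_3)=0$. Since $P=2F-U_3-U_4$ and $Q=2F-U_2-U_4$, each of the two remaining terms equals $\eta$.

The two sides are thus $2-\eta$ and $1+2\eta$. Inequality (\ref{eq:bell}) is linear in the entropy vector, so it holds on all of the closure $\Gamma_{\mathrm{C}}(\mathcal{G}_1)$, and the strict inclusion follows.
\end{IEEEproof}

\emph{Remark}: Since $3H_b(0.06)<0.99$, the violation persists for all $\nu\geq0.88$.

\emph{Remark}: The entropies of the settings and outcomes alone reveal nothing at $\nu=1$. For $\mathcal{I},\mathcal{J}\subseteq\{1,2,3,4\}$ we have $H(U_{\mathcal{I}},X_{\mathcal{J}})=H(X_{\mathcal{I}\cup\mathcal{J}})+\min\{|\mathcal{I}|,3\}$. The same values arise classically if $U_i=(X_i,A_i)$ and $\Lambda=(A_1,\ldots,A_4)$ is a uniform binary string of even weight. The nodes $P,Q,D$ are what allow entropies to tell $\mathbb{Z}_4$ from $\mathbb{Z}_2\times\mathbb{Z}_2$.

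A source shared by four parties is not essential.

\begin{corollary}\label{cor:pairs}
There is a causal structure $\mathcal{G}$ in which every latent node has exactly two children and $\Gamma_{\mathrm{C}}(\mathcal{G})\subsetneq\Gamma_{\mathrm{Q}}(\mathcal{G})$.
\end{corollary}
\begin{IEEEproof}
In $\mathcal{G}_1$, replace $\Lambda$ by latent nodes $\Lambda_1,\ldots,\Lambda_4$ and an observed node $N$, with edges $\Lambda_i\to N$, $\Lambda_i\to U_i$, and $N\to U_i$. In a classical model, $(\Lambda_1,\ldots,\Lambda_4,N)$ is independent of the settings and can serve as $\Lambda$, so (\ref{eq:bell}) still holds. In a quantum model, let each $\Lambda_i$ be a Bell pair. Node $N$ prepares $|\psi\rangle$, teleports \cite{teleport} its four qubits to the parties, and outputs the eight correction bits. The other eleven nodes then have the distribution of Theorem \ref{th:violation} with $\nu=1$.
\end{IEEEproof}

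\section{Applications to No-Signalling Causal Models}\label{sec:ns}

We now ask whether entropy vectors also detect the limits of quantum theory. It suffices to consider structures with one latent node.

\begin{definition}
Let $\mathcal{G}$ have one latent node, whose set of children is $\mathcal{C}$. A conditional distribution $q(x_{\mathcal{C}}|(y_v)_{v\in\mathcal{C}})$ is a \emph{no-signalling box} if, for each $v\in\mathcal{C}$, its sum over $x_v$ does not depend on $y_v$. A distribution of the observed nodes is \emph{no-signalling} if it has the form
\begin{align*}
p(x)=q\big(x_{\mathcal{C}}\,\big|\,(x_{\mathrm{pa}(v)})_{v\in\mathcal{C}}\big)\prod_{v\notin\mathcal{C}}p(x_v|x_{\mathrm{pa}(v)})
\end{align*}
for some such box. The closure of the set of the corresponding entropy vectors is denoted by $\Gamma_{\mathrm{NS}}(\mathcal{G})$.
\end{definition}

Local measurements on a shared state form a no-signalling box, so $\Gamma_{\mathrm{Q}}(\mathcal{G})\subseteq\Gamma_{\mathrm{NS}}(\mathcal{G})$. Let $\mathcal{G}_2$ be the structure with one latent node $\Lambda$ and the following observed nodes.
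\begin{center}
\begin{tabular}{c|c}
\hline\hline
node & parents\\
\hline
$A,\ Y$ & none\\
$V$ & $A,Y$\\
$S$ & $A,V$\\
$T$ & $A,V,S$\\
$M$ & $A,\Lambda$\\
$B$ & $M,Y,\Lambda$\\
\hline
\end{tabular}
\end{center}
A sender who holds $A$ transmits $M$ to a receiver who holds $Y$ and outputs $B$. The node $V$ is what the receiver would like to learn. The nodes $S$ and $T$ take no part in the communication, and serve to certify that $V$ is hard to learn.

\begin{theorem}\label{th:quantum}
Every quantum distribution of $\mathcal{G}_2$ satisfies
\begin{align}
2I(V;B|Y)\leq H(M)+2I(A;Y|V)+I(A;V|S)+I(A;V|T)+I(S;T).\label{eq:tsirelson}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:quantum}.
\end{IEEEproof}

To violate (\ref{eq:tsirelson}) we use Lemma \ref{le:sub} in a different way. We start from variables $(A,V,S,T)$ for which the last three terms vanish, and give the substituted variable to the receiver as $Y$.

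\begin{theorem}\label{th:ns}
Some no-signalling distribution of $\mathcal{G}_2$ violates (\ref{eq:tsirelson}). In particular, $\Gamma_{\mathrm{Q}}(\mathcal{G}_2)\subsetneq\Gamma_{\mathrm{NS}}(\mathcal{G}_2)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:ns}.
\end{IEEEproof}

\begin{corollary}
There is a causal structure $\mathcal{G}$ with one latent node such that $\Gamma_{\mathrm{C}}(\mathcal{G})\subsetneq\Gamma_{\mathrm{Q}}(\mathcal{G})\subsetneq\Gamma_{\mathrm{NS}}(\mathcal{G})$.
\end{corollary}
\begin{IEEEproof}
Place $\mathcal{G}_1$ and $\mathcal{G}_2$ side by side and identify their latent nodes. The marginal of a classical distribution on the first part is classical for $\mathcal{G}_1$, and the marginal of a quantum distribution on the second part is quantum for $\mathcal{G}_2$. So (\ref{eq:bell}) and (\ref{eq:tsirelson}) remain valid. Each violating distribution extends to $\mathcal{G}$ by making the other part constant.
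\end{IEEEproof}

\section{Applications to Network Coding}\label{sec:network}

Consider a directed acyclic network of noiseless classical links. At block length $n$, a link of capacity $c$ carries $nc$ bits, and a message of rate $R$ consists of $\lceil nR\rceil$ fair bits. The messages are independent. Each node acts once, after receiving all its incoming symbols. In a \emph{classical} code, the nodes may use private randomness and share randomness that is independent of the messages. In an \emph{entanglement-assisted} code, they may also share a quantum state that is independent of the messages, and measure their parts of it. A rate tuple is \emph{achievable} if the probability that some terminal decodes wrongly can be made to vanish as $n\to\infty$.

Let $\mathcal{N}$ be the following network. Source nodes $s_1,s_2,s_3$ hold messages $X_1,X_2,X_3$ of rates $R_1,R_2,R_3$. Source nodes $w_1,w_2,w_3$ hold messages $W_1,W_2,W_3$ of rates $R_4,R_5,R_6$. The other nodes are listed below.
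\begin{center}
\begin{tabular}{c|c|c}
\hline\hline
node & has a link from each of & demands\\
\hline
$a_0$ & $s_1,s_2,s_3$ & \\
$a_1$ & $s_1,s_2,w_1$ & \\
$a_2$ & $s_1,s_3,w_2$ & \\
$a_3$ & $b_1,b_2,w_1,w_2,w_3$ & \\
$b_j$ \ ($j=0,1,2,3$) & $a_j$ & \\
\hline
$t_1$ & $b_1,b_0,s_3$ & $W_1$\\
$t_2$ & $b_2,b_0,s_2$ & $W_2$\\
$t_3$ & $b_3,s_2,s_3$ & $W_3$\\
$t_4$ & $b_3,b_0,w_3$ & $X_1$\\
$t_5$ & $b_3,b_0,w_3,s_1$ & $X_2,X_3$\\
\hline
\end{tabular}
\end{center}
The link $a_0\to b_0$ has capacity $1$, and every other link has capacity $2$. Each message is demanded by exactly one terminal, so $\mathcal{N}$ is a multiple-unicast network.

\begin{theorem}\label{th:network}
Every rate tuple that is achievable on $\mathcal{N}$ by classical codes satisfies
\begin{align}
2R_1+R_2+R_3+R_4+R_5+2R_6\leq 11.\label{eq:outer}
\end{align}
With entanglement assistance, the tuple $(1,1,1,2,2,2)$, for which the left side is $12$, is achievable with zero error.
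\end{theorem}
\begin{IEEEproof}
The bound (\ref{eq:outer}) is proved in Appendix \ref{app:network}. For the assisted code it suffices to describe one use of the network. Regard each $W_j$ as an element of $\mathbb{Z}_4$, and let $s_1,s_2,s_3,b_0$ share the state $|\psi\rangle$.

Node $s_i$ makes the measurement of Section \ref{sec:quantum} with setting $X_i$, and sends $U_i$ on all its outgoing links. Node $w_j$ sends $W_j$. Node $a_0$ sends the bit $X_4=(U_1+U_2+U_3)\bmod 2$. Node $b_0$ measures with setting $X_4$, and sends $U_4$ on all its outgoing links. By (\ref{eq:sum}) with $\nu=1$, we have $U_1+U_2+U_3+U_4=0$ with probability one.

With $P,Q,D$ as in (\ref{eq:PQD}), nodes $a_1,a_2,a_3$ send
\begin{align*}
E_1=W_1+P,\qquad E_2=W_2+Q,\qquad E_3=W_3+D,
\end{align*}
and $b_1,b_2,b_3$ forward these symbols. Node $a_3$ can do so because $D=(E_1-W_1)-(E_2-W_2)$. The first three terminals recover
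\begin{align*}
W_1=E_1+U_3+U_4,\qquad W_2=E_2+U_2+U_4,\qquad W_3=E_3-U_2+U_3.
\end{align*}
Terminals $t_4$ and $t_5$ compute $D=E_3-W_3$. Terminal $t_4$ outputs $X_1=(D+U_4)\bmod 2$. Terminal $t_5$ obtains $X_2$ from (\ref{eq:double}) with $F=0$, and then $X_3=(X_2+D)\bmod 2$.
\end{IEEEproof}

\emph{Remark}: The bound (\ref{eq:outer}) is attained classically at $(1,0,1,2,2,2)$. Let $a_0$ send $X_1\oplus X_3$, and let $a_1,a_2,a_3$ add the bits $X_1$, $X_1\oplus X_3$, and $X_3$, respectively, to the first bits of $W_1,W_2,W_3$. Thus, when the other five sessions run at these rates, the second session has classical capacity zero, while entanglement gives it rate one.

\emph{Remark}: The proof of (\ref{eq:outer}) uses only Shannon-type inequalities. Hence even the linear programming outer bound of classical network coding can fail under entanglement assistance.

\section{Concluding Remarks}\label{sec:conclusion}

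We have shown that the classical, quantum, and no-signalling entropy regions of a causal structure can all be different, and that the first difference has an operational counterpart in network capacity.

The passage from stochastic to deterministic hidden variables is familiar from Fine's work on Bell inequalities \cite{Fine}. In Theorem \ref{th:classical} its effect can be stated simply. The pair $(D,U_4)$ reveals $X_1$, and the triple $(D,U_1,U_4)$ reveals $X_2$. Given a classical cause, the first fact supplies the outcome $U_1$ needed for the second, so $D$ must carry two bits about the settings. Lemma \ref{le:det} allows only one. With a quantum cause, learning $X_1$ does not supply $U_1$.

Our results do not decide whether the classical and quantum entropy regions of the triangle structure differ. Nor do they decide whether these regions can differ when there is a single latent node with two children. The largest factor by which entanglement can scale the capacity region of a noiseless network is also open; Theorem \ref{th:network} shows that it is at least $12/11$.

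\appendices

\section{Proof of Theorem \ref{th:quantum}}\label{app:quantum}

Let $\rho$ be the state of $\Lambda$, and let $E$ be its factor held by node $B$. Let $F_{m|a}$ be the measurement operators of node $M$, and put $\sigma_{m|a}=\mathrm{Tr}_1[\rho(F_{m|a}\otimes\mathbb{I})]$, where the partial trace is over the factor held by $M$. Just before $B$ is produced, the joint state is
\begin{align*}
\sum_{a,y,v,s,t,m}p(a,y,v,s,t)\,|a,y,v,s,t,m\rangle\langle a,y,v,s,t,m|\otimes\sigma_{m|a}.
\end{align*}
Put $K=(M,E)$. Information quantities that involve $K$ or $E$ are von Neumann quantities in this state. They obey the chain rule, and by strong subadditivity \cite{LR} conditional mutual information is nonnegative and satisfies data processing.

Given $A$, the state of $K$ does not depend on the other classical variables, so
\begin{align}
I(K;Y,V,S,T|A)=0.\label{eq:markov}
\end{align}
The operator $\sum_m\sigma_{m|a}$ does not depend on $a$, so $I(A;E)=0$. Since $M$ is classical, $H(M|A,E)\geq0$. Therefore
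\begin{align}
I(A;K)=I(A;M|E)\leq H(M|E)\leq H(M).\label{eq:ic}
\end{align}

Node $B$ is obtained by a measurement on $(K,Y)$. Hence
\begin{align}
I(V;B|Y)\leq I(V;K|Y)\leq I(V,Y;K)&=I(V;K)+I(Y;K|V)\nonumber\\
&\leq I(V;K)+I(A;Y|V),\label{eq:step1}
\end{align}
where the last step uses $I(Y;K|V)\leq I(Y;A,K|V)$ and (\ref{eq:markov}). In the same way,
\begin{align*}
I(V;K)&\leq I(S;K)+I(V;K|S)\leq I(S;K)+I(A;V|S),\\
I(V;K)&\leq I(T;K)+I(V;K|T)\leq I(T;K)+I(A;V|T).
\end{align*}
Furthermore, $I(T;K)\leq I(S;T)+I(T;K|S)$, so (\ref{eq:markov}) and (\ref{eq:ic}) give
\begin{align*}
I(S;K)+I(T;K)\leq I(S;T)+I(S,T;K)\leq I(S;T)+I(A;K)\leq I(S;T)+H(M).
\end{align*}
Combining the last three inequalities yields
\begin{align*}
2I(V;K)\leq H(M)+I(A;V|S)+I(A;V|T)+I(S;T).
\end{align*}
Together with (\ref{eq:step1}), this proves (\ref{eq:tsirelson}).

\section{Proof of Theorem \ref{th:ns}}\label{app:ns}

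Let $S_0,T_0$ be independent bits, each equal to $1$ with probability $1/4$. Put $A_0=S_0\vee T_0$ and $V_0=S_0\wedge T_0$. Given $S_0$, one of $A_0,V_0$ is constant, and the same is true given $T_0$. Thus
\begin{align}
I(A_0;V_0|S_0)=I(A_0;V_0|T_0)=I(S_0;T_0)=0.\label{eq:zero}
\end{align}
We have $\mathbb{P}(A_0=1)=7/16$ and $\mathbb{P}(V_0=1|A_0=1)=1/7$, so
\begin{align*}
\iota:=I(A_0;V_0)=H_b\Big(\frac1{16}\Big)-\frac7{16}H_b\Big(\frac17\Big)>0.0784.
\end{align*}

Now substitute for $V_0$ as in Lemma \ref{le:sub}. Explicitly, let $Y_0$ be a bit that is independent of $A_0$ and equals $1$ with probability $1/7$. Set $V_0=A_0\wedge Y_0$, and draw $(S_0,T_0)$ from its conditional law given $(A_0,V_0)$. This preserves the distribution of $(A_0,V_0,S_0,T_0)$, and the five variables factor as $\mathcal{G}_2$ requires.

Fix a positive integer $\ell$, and let $(A,Y,V,S,T)$ consist of $7\ell$ independent copies of these five variables. By (\ref{eq:zero}), the last three terms of (\ref{eq:tsirelson}) vanish. Write $\beta=H_b(7/16)\leq1$. Since $Y$ is independent of $A$, and $V$ is a function of $(A,Y)$,
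\begin{align*}
I(A;Y|V)=I(A;V|Y)-I(A;V)=H(V|Y)-I(A;V)=\ell\beta-7\ell\iota.
\end{align*}

Let $J(a,y)\in\{0,1\}^\ell$ list the bits of $a$ at the first $\ell$ positions where $y$ equals $1$, padded with zeros if there are fewer such positions. Consider the box with inputs $a$ and $(m',y)$ whose first output $m$ is uniform on $\{0,1\}^\ell$ and whose second output is
\begin{align*}
b=m\oplus m'\oplus J(a,y).
\end{align*}
Each output alone is uniform for all inputs, so the box is no-signalling. In $\mathcal{G}_2$ it is evaluated at $m'=m$. Hence $H(M)=\ell$ and $B=J(A,Y)$.

The variable $B$ is a function of $(V,Y)$, because $V$ agrees with $A$ wherever $Y$ equals $1$. Let $L$ be the number of ones in $Y$. It has mean $\ell$ and variance less than $\ell$, so
\begin{align*}
I(V;B|Y)=H(B|Y)=\beta\,\mathbb{E}[\min\{L,\ell\}]=\beta\Big(\ell-\frac12\mathbb{E}|L-\ell|\Big)\geq\ell\beta-\frac{\sqrt\ell}{2}.
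\end{align*}
The left side of (\ref{eq:tsirelson}) therefore exceeds the right side by at least
\begin{align*}
2\ell\beta-\sqrt\ell-\ell-2(\ell\beta-7\ell\iota)=(14\iota-1)\ell-\sqrt\ell>0.097\,\ell-\sqrt\ell.
\end{align*}
This is positive for $\ell=121$. Since (\ref{eq:tsirelson}) is linear in the entropy vector, it holds on all of $\Gamma_{\mathrm{Q}}(\mathcal{G}_2)$, and the strict inclusion follows.

\section{Proof of the Outer Bound in Theorem \ref{th:network}}\label{app:network}

Consider a sequence of classical codes with vanishing error probability. By Lemma \ref{le:sub}, the private randomness of each node can be merged into the shared randomness. Fixing a value of the latter for which the error probability is at most its average, we may assume that the codes are deterministic.

In this appendix, $X_4,P,Q,D$ denote the symbols on the links $a_j\to b_j$ for $j=0,1,2,3$, respectively, and $W=(W_1,W_2,W_3)$. Thus $H(X_4)\leq n$, and each of $P,Q,D$ has entropy at most $2n$. The tuple $(X_1,\ldots,X_4)$ is independent of $W$. For each fixed value of $W$, the hypotheses of Lemma \ref{le:det} hold. So $W$ plays the role of the latent cause, and
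\begin{align}
I(X_1,X_2,X_3;D|X_4,W)&\leq I(X_2;X_4|X_3)+I(X_1,X_3;X_4|X_2)\nonumber\\
&\quad+H(P|X_3,X_4,W)+H(Q|X_2,X_4,W)+H(D|X_2,X_3,W).\label{eq:cond}
\end{align}

Terminal $t_1$ sees only functions of $(P,X_3,X_4)$, so Fano's inequality gives $H(W_1|P,X_3,X_4)=o(n)$. Consequently,
\begin{align}
H(P|X_3,X_4,W)\leq H(P|X_3,X_4)-I(P;W_1|X_3,X_4)\leq n(2-R_4)+o(n).\label{eq:maskP}
\end{align}
The same argument at $t_2$ and $t_3$ gives
\begin{align}
H(Q|X_2,X_4,W)&\leq n(2-R_5)+o(n),\label{eq:maskQ}\\
H(D|X_2,X_3,W)&\leq n(2-R_6)+o(n).\label{eq:maskD}
\end{align}
Fano's inequality at $t_4$ and $t_5$ gives $H(X_1|D,X_4,W)=o(n)$ and $H(X_2,X_3|D,X_1,X_4,W)=o(n)$. Hence
\begin{align}
I(X_1,X_2,X_3;D|X_4,W)= H(X_1,X_2,X_3|X_4)-o(n)\geq n(R_1+R_2+R_3-1)-o(n).\label{eq:left}
\end{align}

It remains to bound the first two terms on the right of (\ref{eq:cond}). The second is at most $H(X_4)\leq n$. For the first, decoding at $t_4$ implies
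\begin{align*}
nR_1-o(n)\leq I(X_1;D,X_4|X_2,X_3,W)\leq I(X_1;X_4|X_2,X_3)+H(D|X_2,X_3,W).
\end{align*}
Together with (\ref{eq:maskD}), this gives
\begin{align}
I(X_2;X_4|X_3)=I(X_1,X_2;X_4|X_3)-I(X_1;X_4|X_2,X_3)\leq n(3-R_1-R_6)+o(n).\label{eq:first}
\end{align}
Insert (\ref{eq:maskP})--(\ref{eq:first}) into (\ref{eq:cond}), divide by $n$, and let $n\to\infty$. We obtain
\begin{align*}
R_1+R_2+R_3-1\leq(3-R_1-R_6)+1+(2-R_4)+(2-R_5)+(2-R_6),
\end{align*}
which is (\ref{eq:outer}).

\end{document}
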